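\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\Ci}{\mathscr{C}_{(i)}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\dst}{\mathrm{d}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\CM}{\mathrm{CM}_n(\boldsymbol{d})}
\newcommand{\UM}{\mathrm{UM}_n(\boldsymbol{d})}
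\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A sharp criterion for the global lower mass-bound\\ in critical configuration models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest components of a critical configuration model satisfy the global lower mass-bound property if and only if the degrees obey a discrete form of Grey's integral condition. No power law is assumed, and the third moment of the degrees may be finite or infinite. More precisely, for every sequence of radii we decide whether all balls of that radius carry a positive fraction of the mass, in terms of the survival probability of one branching process. In the heavy-tailed regime this yields a necessary and sufficient condition for the Gromov-Hausdorff-Prokhorov convergence of critical percolation clusters, and shows that compactness of the limit is not enough. We also determine the diameter of the components, whether or not the condition holds.
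\end{abstract}

\section{Introduction}
A finite connected graph $\sC$ becomes a metric measure space $(\sC,s)$ when its graph distance $\dst$ is multiplied by $s>0$ and its vertex set is given the uniform probability measure. Write $\cN_v(R)=\{w:\dst(v,w)\le R\}$, and denote the mass of the lightest ball of radius $R$ by
\begin{equation}
\fm(\sC,R)=\min_{v\in\sC}|\cN_v(R)|/|\sC| .
\end{equation}

\begin{defn}[Global lower mass-bound property \cite{ALW}]
A sequence $(\sC_n,s_n)_{n\ge1}$ of rescaled random graphs has the global lower mass-bound property if $(\fm(\sC_n,\delta/s_n)^{-1})_{n\ge1}$ is tight for every $\delta>0$.
\end{defn}

Athreya, L\"ohr and Winter \cite{ALW} showed that this property is what separates Gromov-weak convergence, which sees only typical points, from Gromov-Hausdorff-Prokhorov (GHP) convergence, which sees all points. Bhamidi, Dhara, van der Hofstad and Sen \cite{BDHS22} proved it for the largest components of critical configuration models with heavy-tailed degrees. Besides the assumptions under which the component sizes converge \cite{DHLS}, they required a power-law lower bound for the degree distribution at every scale.

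In this paper we replace that requirement by a condition that is both necessary and sufficient (Theorem~\ref{thm:glm}). It follows from an exact criterion for each individual radius (Theorem~\ref{thm:main}). Neither result is restricted to heavy tails. We first introduce the model and state the results. Their consequences and their relation to earlier work are the subject of Section~\ref{sec:disc}.

\subsection{The configuration model}
Let $\bd=(d_j)_{j\in[n]}$ be non-negative integers, depending on $n$, whose sum $\ell_n$ is even. Attach $d_j$ half-edges to vertex $j$, and match the $\ell_n$ half-edges uniformly at random. The resulting multigraph is the configuration model $\CM$ \cite{B80}. Conditioned to be simple, it is the uniform simple graph $\UM$ with these degrees. We write $\Ci$ for the component with the $i$-th largest number of vertices, $\sC(x)$ for the component of $x$, and $\rE(\sC)$ for the number of edges of $\sC$. Let $n_k$ be the number of vertices of degree $k$.

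\subsection{Main results}
The symbols $O_{\PR}$, $o_{\PR}$, $\Theta_{\PR}$ have their usual meaning, and whp means with probability tending to one. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. Put
\begin{equation}
\nu_n=\frac1{\ell_n}\sum_j d_j(d_j-1),\qquad a_n=\Big(\sum_j d_j^3\Big)^{1/3},\qquad b_n=\frac{\ell_n}{a_n},\qquad r_n=\frac{\ell_n}{a_n^2}.
\end{equation}
As in \cite{HM,HJL}, $b_n$ is the scale of the component sizes and $1/r_n$ is the width of the critical window. Distances will be measured in units of $r_n$. With $\theta_{j,n}=d_j/a_n$, define
\begin{equation}
\phi_n(u)=\sum_j\theta_{j,n}^2\min\{1,u\theta_{j,n}\},\qquad J_n(y)=\int_y^{a_n}\frac{\dst u}{u\phi_n(u)}.
\end{equation}
Up to absolute constants, $u\phi_n(u)$ is the Laplace exponent $\sum_j\theta_{j,n}(e^{-u\theta_{j,n}}-1+u\theta_{j,n})$.

\begin{assumption}[Critical degrees]\label{ass:1}
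As $n\to\infty$, we have $\ell_n\to\infty$ and:
\begin{enumerate}[(i)]
\item (\emph{Non-degeneracy}) $n_1/\ell_n$ stays bounded away from $0$ and $1$.
\item (\emph{Critical window}) $\nu_n=1+O(1/r_n)$.
\item (\emph{Infinite variation}) $\lim_{u\to\infty}\liminf_{n\to\infty}\phi_n(u)=\infty$.
\end{enumerate}
\end{assumption}

Part (iii) is the analogue of the condition of Aldous and Limic \cite{AL} that there is a Brownian part or that the jumps are not square summable. Since $\phi_n\le(\nu_n+1)r_n$, parts (ii) and (iii) imply $r_n\to\infty$. The heavy-tailed setting of \cite{DHLS,BDHS20,BDHS22} is the following.

\begin{assumption}[Heavy-tailed degrees]\label{ass:2}
Let $\tau\in(3,4)$, $\alpha=1/(\tau-1)$, $\eta=(\tau-3)/(\tau-1)$, and $d_1\ge d_2\ge\cdots$.
\begin{enumerate}[(i)]
\item $n^{-\alpha}d_j\to\theta_j$ for each $j$, where $\sum_j\theta_j^3<\infty=\sum_j\theta_j^2$.
\item The degree of a uniform vertex converges, in law and with two moments, to some $D$, and $\lim_{K\to\infty}\limsup_n n^{-3\alpha}\sum_{j>K}d_j^3=0$.
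\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:1}
Suppose that Assumption~\ref{ass:2} holds and that, for some $\lambda\in\mathbb R$,
\begin{equation}\label{eq:window}
\PR(D=1)>0,\qquad \nu_n=1+\lambda n^{-\eta}+o(n^{-\eta}).
\end{equation}
Then Assumption~\ref{ass:1} holds, with $a_n\asymp n^\alpha$, $b_n\asymp n^{1-\alpha}$ and $r_n\asymp n^\eta$. Part (iii) follows from $\sum_j\theta_j^2=\infty$.
\end{remark}

Consider a branching process with one ancestor and offspring law $\PR(\xi=k)=(k+1)n_{k+1}/\ell_n$. Let $q_n(k)$ be the probability that its generation $k$ is non-empty. Our main result is the following.

\begin{theorem}[Lower mass-bound at an arbitrary radius]\label{thm:main}
Suppose that Assumption~\ref{ass:1} holds. Fix $i\ge1$, and let $(R_n)$ be any sequence of non-negative integers.
\begin{enumerate}[\upshape(a)]
\item If $a_nq_n(R_n)$ is bounded, then $(\fm(\Ci,R_n)^{-1})_{n\ge1}$ is tight.
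\item If $a_nq_n(R_n)\to\infty$, then $\fm(\Ci,R_n)\to0$ in probability.
\end{enumerate}
\end{theorem}

Passing to subsequences shows that both implications are equivalences. For radii of order $r_n$ they lead to the condition
\begin{equation}\label{eq:G}
\lim_{y\to\infty}\limsup_{n\to\infty}\int_y^{a_n}\frac{\dst u}{u\phi_n(u)}=0 .
\end{equation}

\begin{theorem}[Global lower mass-bound]\label{thm:glm}
Suppose that Assumption~\ref{ass:1} holds, and fix $i\ge1$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item condition \eqref{eq:G} holds;
\item $(\Ci,r_n^{-1})_{n\ge1}$ has the global lower mass-bound property;
\item $(\Ci,r_n^{-1})_{n\ge1}$ is tight in the Gromov-Hausdorff topology.
\end{enumerate}
Both this theorem and Theorem~\ref{thm:main} also hold for $\UM$.
\end{theorem}

\begin{remark}
In the setting of Remark~\ref{rem:1}, the additional hypothesis of \cite{BDHS22} gives $\PR(\xi+1>l)\ge c_0l^{2-\tau}$ for $1\le l<d_1$. Taking $l=a_n/u$, we get
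\[
\phi_n(u)\ge r_n\,l\,\PR(\xi+1>l)\ge cu^{\tau-3}\qquad\text{for } a_n/d_1<u\le a_n .
\]
So \eqref{eq:G} holds, and Theorem~\ref{thm:glm} contains \cite[Theorem~1.1]{BDHS22}. A bound $\phi_n(u)\ge c(\log u)^{1+\eps}$ already suffices for \eqref{eq:G}. So does $\sum_jd_j^3=O(\ell_n)$, because $\phi_n(u)\ge u\ell_n/a_n^3$ for $u\le a_n$.
\end{remark}

We turn to percolation on a supercritical graph. Suppose that each edge is retained independently with probability $p$, where
\begin{equation}\label{eq:perc}
\nu_n\to\nu>1,\qquad p=\nu_n^{-1}+\lambda n^{-\eta}+o(n^{-\eta}).
\end{equation}
Let $\Ci^p$ be the $i$-th largest cluster.

\begin{theorem}[Global lower mass-bound for critical percolation]\label{thm:perc}
Suppose that Assumption~\ref{ass:2} and \eqref{eq:perc} hold, and fix $i\ge1$. For percolation on $\CM$ or on $\UM$, the sequence $(\Ci^p,n^{-\eta})_{n\ge1}$ has the global lower mass-bound property if the original degrees $\bd$ satisfy \eqref{eq:G}. Otherwise it is not tight in the Gromov-Hausdorff topology, and so does not have the property.
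\end{theorem}

\subsection{Discussion}\label{sec:disc}
\paragraph{Scaling limit of critical percolation clusters.}
Under Assumption~\ref{ass:2} and \eqref{eq:perc}, the sequence $(\Ci^p,n^{-\eta})_{i\ge1}$ converges in law, in the product Gromov-weak topology, to a limit $(\mathscr M_i)_{i\ge1}$ \cite[Theorems~2.1 and~2.2]{BDHS20}. We identify each $\mathscr M_i$ with the support of its measure. By \cite[Theorem~6.1]{ALW}, Gromov-weak convergence and the global lower mass-bound together imply that the limit has compact support and that the supports converge in the GHP sense. Theorem~\ref{thm:perc} therefore gives the following.

\begin{theorem}[GHP convergence]\label{thm:GHP}
Under Assumption~\ref{ass:2} and \eqref{eq:perc}, for $\CM$ and for $\UM$, the sequence $(\Ci^p,n^{-\eta})_{i\ge1}$ converges in law to $(\mathscr M_i)_{i\ge1}$ in the product GHP topology if and only if \eqref{eq:G} holds.
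\end{theorem}

GHP limits of critical random graphs were first obtained in \cite{ABG}. With heavy tails, they were obtained in \cite{BHS} for rank-one graphs and in \cite{CG} for i.i.d.\ power-law degrees. Condition \eqref{eq:G} is known in related models. Duquesne and Le Gall \cite{DLG} use survival probabilities to characterize the convergence of Galton-Watson height processes. Building on this, Broutin, Duquesne and Wang \cite{BDW} prove that a condition of this kind suffices for GHP convergence of multiplicative graphs. Blanc-Renaudie \cite{BR1} proves that the analogue of \eqref{eq:G} suffices for uniform trees with given degrees, and remarks that it is likely to be near optimal. In \cite{BR2} he treats connected multigraphs with a given surplus.

These works make the sufficiency of \eqref{eq:G} a natural guess, although we know of no earlier proof for the configuration model. To our knowledge its necessity, the criterion at each radius, and the diameter formula below are new. Our proofs do not use these works.

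\paragraph{Maximal distances.}
Let $\Delta_{\max}$ be the largest diameter of a component, and put
\begin{equation}
T_n(y)=\min\{k\ge0: q_n(k)\le y/a_n\}.
\end{equation}

\begin{theorem}[Diameter]\label{thm:diam}
Under Assumption~\ref{ass:1} there is a constant $y_0$ such that, for each fixed $i\ge1$, in $\CM$ and in $\UM$,
\[
\diam(\Ci)=2T_n(y_0)+O_{\PR}(r_n),\qquad \Delta_{\max}=2T_n(y_0)+O_{\PR}(r_n).
\]
Both quantities are $\Theta_{\PR}(r_nJ_n(1))$.
\end{theorem}

When $J_n(1)\to\infty$, the first term dominates, so the diameter is concentrated and much larger than $r_n$. It then comes from two long pendant trees, as it does in supercritical sparse random graphs \cite{RW}.

\paragraph{Compactness of the limit is not enough.}
For $\theta_j=j^{-\alpha}$ the spaces $\mathscr M_i$ are compact \cite{BHS,BDHS22}. Nevertheless, no condition on $(\theta_j)$ alone can replace \eqref{eq:G}.

\begin{proposition}\label{prop:example}
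Let $\tau$ and $(\theta_j)$ be as in Assumption~\ref{ass:2}, and let $\lambda\in\mathbb R$. There are degree sequences satisfying Assumption~\ref{ass:2} with these parameters, and \eqref{eq:window}, for which $J_n(1)\to\infty$. For them, $\fm(\Ci,\delta n^\eta)\to0$ for every $\delta>0$, and $n^{-\eta}\diam(\Ci)\to\infty$, in probability. There are also degree sequences satisfying Assumption~\ref{ass:2} with $\nu_n\to2$ and $J_n(1)\to\infty$.
\end{proposition}

\paragraph{Proof ideas.}
The proof in \cite{BDHS22} shows that every vertex is close to a hub. We do not use hubs. A vertex with a light ball lies at the end of many geodesics, and each of these has many interior points from which one branch is long while another is thin. A first moment bound rules this out. The use of thin levels goes back to Nachmias and Peres \cite{NP}, and our dominating branching process is essentially that of \cite{BDHS22}.

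For the converse we search each large component for small pendant trees of height at least $T_n(y)$. The difficulty is that the search uses up vertices, while $T_n(y)$ may be far larger than $r_n$, so that small errors have many generations in which to accumulate. We show that the errors nearly telescope, and cost only a factor $1-O(y^{-1/2})$ in the survival probability.

\paragraph{Organization of this paper.}
Section~\ref{sec:proof} reduces Theorems~\ref{thm:main}, \ref{thm:glm} and~\ref{thm:diam} to three propositions. These are proved in Sections~\ref{sec:expl}, \ref{sec:mass} and~\ref{sec:trees}. Section~\ref{sec:perc} treats percolation. Appendix~\ref{app:A} contains the estimates on generating functions, and Appendix~\ref{app:B} proves Proposition~\ref{prop:example}.

\section{Proof of the criterion}\label{sec:proof}
In Sections~\ref{sec:proof}--\ref{sec:trees} and Appendix~\ref{app:A}, Assumption~\ref{ass:1} is in force. We discard isolated vertices, drop the index $n$, and write $q_k=q_n(k)$. Inequalities are asserted for all large $n$. The positive constants $c,C$ may depend on the bounds in Assumption~\ref{ass:1} and on parameters declared to be fixed, but not on $n$. We often use
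\[
\ell=a^2r,\qquad b=ar,\qquad a^3\ge\ell,\qquad 1\ll r\le a,\qquad \sum_jd_j^2\le3\ell .
\]
The function $\phi$ is increasing, $\phi(u)/u$ is non-increasing, and $\phi(1)=1$. In particular,
\begin{equation}\label{eq:Jeasy}
\frac1y-\frac1{y'}\le J(y)-J(y')\le\log\frac{y'}y\qquad(1\le y\le y'\le a).
\end{equation}
Let $G(q)=1-\E[(1-q)^\xi]$, with $0^0=1$, so that $q_0=1$ and $q_{k+1}=G(q_k)$. The function $G$ is increasing and concave, and $G(0)=0$. Put $\psi(q)=\nu q-G(q)$. The next lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:tech}
There is a constant $y_0\ge1$ such that the following hold, uniformly in $q,y,y'$.
\begin{enumerate}[\upshape(a)]
\item For $q\in(0,1]$, $G(q)\ge cq$ and $\psi(q)\asymp q\phi(aq)/r$.
\item For $q\in[y_0/a,1]$, $\psi(q)/2\le q-G(q)\le2\psi(q)$. Moreover, $T(y_0)\le Ca$.
\item For $y_0\le y<y'\le a$,
\[
cr\,(J(y)-J(y'))-1\le T(y)-T(y')\le Cr\,(J(y)-J(y'))+1 .
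\]
\end{enumerate}
\end{lemma}

Note that $T(a)=J(a)=0$. We now state the three ingredients. The first identifies the scale of the components.

\begin{proposition}\label{prop:size}
We have $\max_{\sC}\rE(\sC)=O_{\PR}(b)$, and $|\Ci|=\Theta_{\PR}(b)$ for each fixed $i$.
\end{proposition}

The second says that balls of radius $T(y)$ are not light, and bounds the diameter.

\begin{proposition}\label{prop:mass}
For fixed $y\ge y_0$ and $\gamma>0$,
\begin{gather}
\lim_{\eps\to0}\limsup_{n\to\infty}\PR\big(\exists v:\ |\sC(v)|>\gamma b,\ |\cN_v(T(y))|\le\eps b\big)=0,\label{eq:mass}\\
\lim_{M\to\infty}\limsup_{n\to\infty}\PR\big(\Delta_{\max}>2T(y_0)+Mr\big)=0 .\label{eq:diamub}
\end{gather}
\end{proposition}

The third goes in the opposite direction, when $y$ is large.

\begin{proposition}\label{prop:trees}
Fix $\gamma,\eps\in(0,1)$ and an integer $M\ge1$. Call a component \emph{poor} if it has more than $\gamma b$ edges, but does not contain vertices $v_1,\dots,v_M$ with
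\[
|\cN_{v_j}(T(y)-1)|\le\eps b\quad\text{for all }j,\qquad \dst(v_j,v_{j'})\ge2T(y)\quad\text{for all }j\ne j'.
\]
Then $\lim_{y\to\infty}\limsup_{n\to\infty}\PR(\text{some component is poor})=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a) there is a fixed $y\ge y_0$ with $R_n\ge T(y)$ for all $n$. The claim follows from \eqref{eq:mass} and Proposition~\ref{prop:size}. In case (b), for every fixed $y$ we have $R_n\le T(y)-1$ for large $n$. Apply Propositions~\ref{prop:size} and~\ref{prop:trees}, letting first $y\to\infty$, then $\eps\to0$, and then $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glm}]
Assume (a), and let $\delta>0$. By Lemma~\ref{lem:tech}(c) with $y'=a$, there is a fixed $y$ with $T(y)\le\delta r$ for large $n$. So $aq_{\lfloor\delta r\rfloor}\le y$, and Theorem~\ref{thm:main}(a) gives (b).

Assume (b). A set of vertices of $\Ci$ at mutual distances greater than $2\delta r$ has at most $\fm(\Ci,\delta r)^{-1}$ elements. Hence the covering numbers of $(\Ci,r^{-1})$ are tight at every scale. As $\Ci$ is connected, its rescaled diameter is tight as well. Gromov's precompactness criterion gives (c).

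Suppose that (a) fails. Since $J(y)$ decreases in $y$, there is a subsequence along which $\liminf_n J(y)$ is bounded below by a positive number independent of $y$. By Lemma~\ref{lem:tech}(c), there is $\delta>0$ such that along this subsequence, for every fixed $y\ge y_0$, eventually $T(y)\ge\delta r$. Propositions~\ref{prop:size} and~\ref{prop:trees} now show that, along the subsequence,
\begin{equation}\label{eq:sep}
\PR\big(\Ci\text{ has $M$ vertices at mutual distances at least }2\delta r\big)\to1\quad\text{for every }M .
\end{equation}
So (c) fails.

Finally, $\sum_jd_j^2=O(\ell)$ implies $\liminf_n\PR(\CM\text{ is simple})>0$ \cite[Theorem~1.1]{J09}. Tightness and convergence in probability, including \eqref{eq:sep}, are preserved under conditioning on such an event. This gives the statements for $\UM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
The upper bound is \eqref{eq:diamub}. By Propositions~\ref{prop:size} and~\ref{prop:trees} with $M=2$,
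\[
\lim_{y\to\infty}\liminf_{n\to\infty}\PR\big(\diam(\Ci)\ge2T(y)\big)=1 .
\]
For fixed $y\ge y_0$, Lemma~\ref{lem:tech}(c) and \eqref{eq:Jeasy} give $T(y)=T(y_0)+O(r)$, and $T(y)\asymp rJ(y)\asymp rJ(1)\ge cr$. The theorem follows for $\CM$, and by conditioning for $\UM$.
\end{proof}

\section{Exploration and component sizes}\label{sec:expl}
In this section we couple the exploration of the graph with a branching process, and prove Proposition~\ref{prop:size}.

\subsection{Coupling with branching processes}
\begin{algo}[Exploring from a vertex $x$]\label{algo}
Initially $x$ is the only discovered vertex, and its half-edges form generation $0$. A half-edge is \emph{active} if it is unpaired and belongs to a discovered vertex. At each step we choose an active half-edge $e$, by any rule that depends only on the past. We \emph{process} $e$ by pairing it with a uniformly chosen other unpaired half-edge $f$.
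\begin{enumerate}[(i)]
\item If $f$ belongs to an undiscovered vertex $w$, then $w$ is discovered. Its other $d_w-1$ half-edges are the \emph{children} of $e$, and we write $\pi(w)=e$.
\item Otherwise the step is a \emph{collision}, and neither $e$ nor $f$ has children.
\end{enumerate}
\end{algo}

The exploration is \emph{breadth-first} if $e$ is always chosen from the lowest possible generation. In that case the generation of a half-edge is the distance of its vertex from $x$, and $\pi(w)$ is in generation $\dst(x,w)-1$.

Fix $A\ge1$, and put $\chi=\ell/(\ell-2Ab)=1+O(1/a)$. Define a law $\bar\xi$ by $\PR(\bar\xi=k)=\chi\PR(\xi=k)$ for $k\ge1$, with the remaining mass at $0$. This is possible by Assumption~\ref{ass:1}(i). At each of the first $Ab$ steps there are at least $\ell-2Ab$ candidates for $f$. So, given the past, the number of children of $e$ is stochastically dominated by $\bar\xi$. Coupling one step at a time, we obtain the following.

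\begin{quote}
The family trees of half-edges built in the first $Ab$ steps are subtrees of independent Galton-Watson trees with offspring law $\bar\xi$, one for each initial half-edge. The Galton-Watson offspring number of a half-edge is revealed only when it is processed. At any stopping time, the unrevealed offspring numbers are i.i.d.\ and independent of the past.
\end{quote}

Let $\bar Z_k$ be the size of generation $k$ in one such tree, and let $\bar N\le\infty$ be its total size.

\begin{lemma}\label{lem:BP}
Fix $A\ge1$.
\begin{enumerate}[\upshape(a)]
\item $\PR(\bar Z_k>0)\le C\max\{q_k,1/a\}$ for all $k\ge0$.
\item $\limsup_n r^{-1}\E[\min\{\bar N,\gamma b\}]$ is finite for each $\gamma>0$, and tends to $0$ as $\gamma\to0$.
\item For each $\kappa>0$, $\lim_{\eps\to0}\limsup_n\sup_{j\ge\kappa r}\E[\min\{\bar Z_j,\eps a\}]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar G(q)=1-\E[(1-q)^{\bar\xi}]=\chi G(q)$. By concavity and induction, $\PR(\bar Z_k>0)\le\chi^kq_k$. For $k\le T(y_0)\le Ca$ we have $\chi^k\le C$. For larger $k$, use that $\PR(\bar Z_k>0)$ is non-increasing. This proves (a).

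Since $\chi\nu-1\le C/r$, Lemma~\ref{lem:tech}(a) gives $q-\bar G(q)\ge q(c\phi(aq)-C)/r$. By Assumption~\ref{ass:1}(iii), for every sufficiently large $y$,
\begin{equation}\label{eq:contract}
\bar G(q)\le q\,\big(1-c\phi(y)/r\big)\qquad\text{for all }q\in[y/a,1],
\end{equation}
where $c$ does not depend on $y$.

For (b), let $s=1/(\gamma b)$ and $z=\E[1-e^{-s\bar N}]$. The branching property gives $1-z=e^{-s}(1-\bar G(z))$, so $z-\bar G(z)\le s$. By \eqref{eq:contract}, $z\le\max\{y/a,\,sr/(c\phi(y))\}$. Since $\min\{1,t\}\le2(1-e^{-t})$,
\[
\E[\min\{\bar N,\gamma b\}]\le2\gamma bz\le2r\max\{\gamma y,\,1/(c\phi(y))\}.
\]
This is the first claim. For the second, let $n\to\infty$, then $\gamma\to0$, and then $y\to\infty$.

For (c), let $q=1/(\eps a)$. By \eqref{eq:contract} and the monotonicity of $\bar G$, the $j$-th iterate satisfies $\bar G^{\circ j}(q)\le\max\{y/a,\,qe^{-cj\phi(y)/r}\}$. Thus, for $j\ge\kappa r$,
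\[
\E[\min\{\bar Z_j,\eps a\}]\le2\eps a\,\E[1-(1-q)^{\bar Z_j}]=2\eps a\,\bar G^{\circ j}(q)\le2\max\{\eps y,\,e^{-c\kappa\phi(y)}\}.
\]
Let $n\to\infty$, then $\eps\to0$, and then $y\to\infty$.
\end{proof}

Each step creates one edge and processes one half-edge. So the coupling with $A=1$ and Lemma~\ref{lem:BP}(b) show that, uniformly in $x$,
\begin{equation}\label{eq:steps}
\E\big[\min\{\rE(\sC(x)),\lfloor b\rfloor\}\big]\le Cd_xr,\qquad\text{and hence}\qquad \PR\big(\rE(\sC(x))\ge\gamma b\big)\le \frac{Cd_x}{\gamma a}\quad(0<\gamma\le1).
\end{equation}

\subsection{Vertices and edges}
The next lemma lets us pass from numbers of vertices to numbers of half-edges.

\begin{lemma}\label{lem:vol}
Fix $\eps>0$. Whp, for all $v$ and all $R\ge1$, the inequality $|\cN_v(R)|\le\eps b$ implies $\sum_{w\in\cN_v(R-1)}d_w\le4\eps b$.
\end{lemma}

\begin{proof}
Let $m=\lceil2\eps b\rceil$. If the implication fails for $v$ and $R$, then at least $m$ edges meet $\cN_v(R-1)$. The first $m$ steps of the breadth-first exploration from $v$ then discover only vertices of $\cN_v(R)$, so at least $m/2$ of them are collisions.

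Before each of these steps at most $m$ vertices are discovered. By Cauchy-Schwarz, their total degree is at most $\sqrt{3m\ell}$. The conditional probability of a collision is therefore at most $C\sqrt{m/\ell}\le Ca^{-1/2}$. A union bound over $v$ and over the set of collision times gives probability at most $\ell\,2^m(Ca^{-1/2})^{m/2}$. This tends to $0$, because $m\ge\eps a\ge\eps\ell^{1/3}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:size}}
By \eqref{eq:steps}, the expected total degree of the components with at least $b$ edges is at most $C\sum_xd_x^2/a\le Cb$. Markov's inequality gives $\max_\sC\rE(\sC)=O_{\PR}(b)$, and hence $|\Ci|=O_{\PR}(b)$.

For the lower bound fix $B\ge1$, and put $A=iB+2$ and $m=\lfloor Ab\rfloor$. Run the exploration for $m$ steps. Start at a vertex of degree one, and restart at an undiscovered vertex of degree one whenever no half-edge is active. Such vertices exist because $n_1\gg b$. The coupling still applies, with a fresh tree for each start.

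Let $K$ be the number of starts and $V$ the set of all discovered vertices. Let $\delta_t$ be the degree of the vertex discovered at step $t$, with $\delta_t=0$ for a collision. Step $t$ changes the number of active half-edges by $\delta_t-2$, and a start increases it by one. Hence
\[
K\le1+\max_{0\le j\le m}\sum_{t\le j}(2-\delta_t).
\]
Given the past, $\delta_t$ has second moment at most $2a^3/\ell$, and mean at least $\nu+1-\ell^{-1}\sum_{w\in V}d_w^2$. The first bound also gives $\E\sum_{w\in V}d_w^2\le m+2ma^3/\ell\le3Aa^2$. By Doob's inequality,
\[
\E K\le1+m\big(|\nu-1|+3A/r\big)+2\sqrt{2Aa^2}\le Ca .
\]
By Wald's identity, the expected number of steps spent in components with at most $\gamma b$ edges is at most $Ca\,\E[\min\{\bar N,\gamma b\}]$. By Lemma~\ref{lem:BP}(b), the probability that more than $b$ steps are spent in them tends to $0$ as $n\to\infty$ and then $\gamma\to0$.

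Otherwise at least $iBb$ steps are spent in components with more than $\gamma b$ edges. If no component has more than $Bb$ edges, there are at least $i$ such components. By Lemma~\ref{lem:vol}, whp each has more than $\gamma b/2$ vertices. Letting $B\to\infty$ completes the proof. \qed

\section{Lower bound on the mass of neighborhoods}\label{sec:mass}
In this section we prove Proposition~\ref{prop:mass}. By Proposition~\ref{prop:size}, we may fix $A\ge1$ and consider only components with at most $Ab$ edges.

Explore breadth-first from $x$, with a fixed rule for breaking ties. For a half-edge $e$ of $x$, let $\cT_e$ consist of $e$ and its descendants. Let $Z_j(e)$ be the number of its members in generation $j$, and $W_j(e)$ the number in generations $j$ and higher. A \emph{fork} is a triple $(x,e,e')$ in which $e\ne e'$ are half-edges of $x$. There are $\nu\ell\le2\ell$ forks.

Suppose that $x$ is an interior vertex of a geodesic from $v$ to $w$. Then
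\begin{equation}\label{eq:fork}
\pi(v)\in\cT_e\quad\text{and}\quad\pi(w)\in\cT_{e'}\qquad\text{for some fork }(x,e,e').
\end{equation}
Indeed, if $e=e'$, the breadth-first paths from $x$ to $v$ and to $w$ would share their first edge. This would give $\dst(v,w)\le\dst(v,x)+\dst(x,w)-2$.

\begin{proof}[Proof of \eqref{eq:diamub}]
Let $k=T(y_0)$. By \eqref{eq:fork}, a geodesic of length greater than $2k+Mr$ yields at least $Mr-1$ forks with $Z_k(e)>0$ and $Z_k(e')>0$. By the coupling and Lemma~\ref{lem:BP}(a), the expected number of such forks in components with at most $Ab$ edges is at most $2\ell(C/a)^2\le Cr$. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mass}]
Let $R=T(y)$. Lemma~\ref{lem:tech}(c) and \eqref{eq:Jeasy} give $R-T(2y)\ge cr$. So we can fix $\kappa>0$ such that
\[
L:=\lceil\kappa r\rceil\quad\text{satisfies}\quad k:=R-3L-1\ge T(2y).
\]
In particular $q_k\le2y/a$. For $\eps\le\gamma/2$, put $\eps'=8\eps/\kappa$ and
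\begin{equation}\label{eq:X}
X=\sum_{(x,e,e')}\ \sum_{j=L}^{2L-1}\ind{\rE(\sC(x))\le Ab,\ Z_k(e)>0,\ Z_j(e')\le\eps'a}\,W_j(e'),
\end{equation}
where the first sum is over forks.

We first show that a light ball makes $X$ large. Work on the event of Lemma~\ref{lem:vol}, and suppose that $\rE(\sC(v))\le Ab$, $|\sC(v)|>\gamma b$ and $|\cN_v(R)|\le\eps b$. There are at least $\gamma b/2$ vertices $w\in\sC(v)\setminus\cN_v(R)$. For each, choose a geodesic from $v$ to $w$. It has $L$ vertices $x$ with $R-3L\le\dst(v,x)<R-2L$. For each of these let $(x,e,e')$ be as in \eqref{eq:fork}.

The half-edge $\pi(v)$ is in generation at least $k$, so $Z_k(e)>0$. The half-edge $\pi(w)$ is in generation at least $2L$, so it is counted by $W_j(e')$ for every $j<2L$. Moreover $\cN_x(2L)\subset\cN_v(R-1)$, so $\sum_{j<2L}Z_j(e')\le4\eps b$. Therefore at least $L/2$ indices $j\in[L,2L)$ satisfy $Z_j(e')\le8\eps b/L\le\eps'a$. For a given $x$, the map $\pi$ is injective. We conclude that
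\begin{equation}\label{eq:Xlb}
X\ge\gamma bL^2/4 .
\end{equation}

Next we bound the mean of one term of \eqref{eq:X}. Use bars for the Galton-Watson trees of the coupling. Stop the exploration when no half-edge of generation less than $j$ is active, or after $\lfloor Ab\rfloor$ steps if that is earlier. Let $\mathcal S$ be the set of half-edges of generation $j$ in $\cT_{e'}$ at that time, so that $|\mathcal S|\le\bar Z_j(e')$. The term is at most
\[
\ind{\bar Z_k(e)>0}\,\ind{|\mathcal S|\le\eps'a}\sum_{z\in\mathcal S}\min\{\bar N_z,2Ab\},
\]
where $\bar N_z$ is the size of the Galton-Watson subtree rooted at $z$.

No member of $\mathcal S$ has been processed yet. So, given the past, each $\bar N_z$ has the law of $\bar N$ and is independent of the tree of $e$. Also $|\mathcal S|\ind{|\mathcal S|\le\eps'a}\le\min\{\bar Z_j(e'),\eps'a\}$, and the trees of $e$ and $e'$ are independent. The mean of the term is thus at most
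\[
\PR(\bar Z_k>0)\ \E[\min\{\bar Z_j,\eps'a\}]\ \E[\min\{\bar N,2Ab\}]\le\frac Ca\cdot\omega_n(\eps')\cdot Cr ,
\]
by Lemma~\ref{lem:BP}(a,b), where $\omega_n(\eps')=\sup_{j\ge\kappa r}\E[\min\{\bar Z_j,\eps'a\}]$. Summing gives $\E X\le CLbr\,\omega_n(\eps')$. So \eqref{eq:Xlb} has probability at most $C\omega_n(\eps')$, with $C$ independent of $\eps$. Lemma~\ref{lem:BP}(c) completes the proof.
\end{proof}

\section{Long pendant trees}\label{sec:trees}
In this section we prove Proposition~\ref{prop:trees}. Constants may depend on $\gamma,\eps,M$, but \emph{not} on $y$. Let $y\ge y_0$ be large and put $k=T(y)-1$, so that $q_0\ge\dots\ge q_k>y/a$.

\subsection{The effect of removing vertices}
For a set $V$ of vertices, define the increasing concave function
\[
G_V(q)=\frac1\ell\sum_{w\notin V}d_w\big(1-(1-q)^{d_w-1}\big).
\]
Thus $G_\varnothing=G$. Call $V$ \emph{admissible} if
\begin{equation}\label{eq:adm}
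G(q)-G_V(q)\le\frac{\psi(q)}{\sqrt{aq}}\qquad\text{for all }q\in[y/a,1].
\end{equation}
Subsets of admissible sets are admissible. Let $\cL$ be the set of vertices in components with more than $\gamma b$ edges.

\begin{lemma}\label{lem:adm}
\begin{enumerate}[\upshape(a)]
\item $\PR(\cL\text{ is not admissible})\le Cy^{-1/2}$.
\item If $y$ is large, there are $p_0,\dots,p_k\in(0,1]$ with $p_0=1$ and $p_k\ge y/(2a)$, such that $G_V(p_{j-1})\ge p_j$ for all $1\le j\le k$ and all admissible $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:steps} and Lemma~\ref{lem:tech}(a),
\[
\E[G(q)-G_{\cL}(q)]\le\frac{C}{a\ell}\sum_wd_w^2\min\{1,qd_w\}=\frac{C\phi(aq)}{ar}\le\frac{C\psi(q)}{aq}.
\]
So, for any constant $c'>0$, the inequality $G(q)-G_\cL(q)\le c'\psi(q)/\sqrt{aq}$ fails with probability at most $C/(c'\sqrt{aq})$. Summed over the powers of two in $[y/a,1]$, these probabilities give at most $Cy^{-1/2}/c'$. Now $G-G_\cL$ is increasing, and $\psi(q')\le C\psi(q)$ for $q\le q'\le2q$. Hence, if $c'$ is small enough, the inequalities at powers of two imply \eqref{eq:adm}. This proves (a).

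For (b), put $\zeta_j=\psi(q_{j-1})/(q_j\sqrt{aq_{j-1}})$. By Lemma~\ref{lem:tech}(a,b), for large $y$,
\[
\sum_{j=1}^k\zeta_j\le\frac C{\sqrt a}\sum_{j=1}^k\frac{q_{j-1}-q_j}{q_{j-1}^{3/2}}\le\frac C{\sqrt a}\int_{q_k}^1\frac{\dst q}{q^{3/2}}\le\frac C{\sqrt y}\le\frac12 .
\]
Let $p_j=q_j\prod_{t\le j}(1-\zeta_t)$. Then $p_k\ge q_k/2\ge y/(2a)$. For admissible $V$, concavity and \eqref{eq:adm} give
\[
G_V(p_{j-1})\ge\frac{p_{j-1}}{q_{j-1}}\,G_V(q_{j-1})\ge\frac{p_{j-1}}{q_{j-1}}\,q_j(1-\zeta_j)=p_j .\qedhere
\]
\end{proof}

\subsection{Searching for pendant trees}
Let $m=\lfloor\gamma b/2\rfloor$. We run Algorithm~\ref{algo} in the following order.

\begin{algo}[Exploring by trials]\label{algo2}
Start from $x$. The exploration \emph{halts} as soon as no half-edge is active, or $2m$ steps have been made, or the set of discovered vertices is not admissible. The first $m$ steps are breadth-first. The remaining steps are divided into successive \emph{trials}.

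A trial picks an active half-edge $e$, and processes $e$ and its descendants breadth-first. It is \emph{interrupted} in any of three cases:
\begin{enumerate}[(i)]
\item one of its steps is a collision;
\item it has made $\lfloor\eps b\rfloor$ steps, and a descendant of $e$ is still active;
\item the exploration halts while a descendant of $e$ is still active.
\end{enumerate}
Half-edges left active by an interrupted trial stay active. A trial that is not interrupted ends when no descendant of $e$ is active, and is called \emph{complete}. A trial is \emph{special} if it is interrupted, or if it produces a descendant $k$ generations below $e$.
\end{algo}

The vertices discovered in a complete trial form a tree with at most $\eps b$ vertices. This tree is joined to the rest of the graph only by the edge containing $e$. If the trial is also special, the tree has a vertex $v$ at distance $k+1=T(y)$ from the vertex of $e$. The ball $\cN_v(T(y)-1)$ then lies inside the tree. Different trials give disjoint trees, and a path between two such vertices must use $T(y)$ edges from each of the two trials. Hence
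\begin{equation}\label{eq:notpoor}
\text{if $M$ trials are both complete and special, then $\sC(x)$ is not poor.}
\end{equation}

\begin{lemma}\label{lem:trial}
Given the past at its start, a trial is special with probability at least $y/(2a)$, and its expected number of steps is at most $Cr$.
\end{lemma}

\begin{proof}
The second claim follows from the coupling with $A=1$ and Lemma~\ref{lem:BP}(b).

For the first, let $h(z)$ be the generation of $z$ relative to $e$. As long as the trial is not known to be special, put
\[
Y=\prod_z\big(1-p_{k-h(z)}\big),
\]
the product being over the active half-edges among $e$ and its descendants. Once the trial is known to be special, put $Y=0$.

Consider a step that processes $z$, where $j=k-h(z)\ge1$. The set $V$ of discovered vertices is admissible, since the exploration has not halted. Let $\ell'\le\ell$ be the number of candidates for the partner of $z$. After a collision, $Y=0$. If instead $w$ is discovered, the factor $1-p_j$ is replaced by at most $(1-p_{j-1})^{d_w-1}$. Since $\sum_{w\notin V}d_w\le\ell'$, the conditional mean of the new factor is at most
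\[
\frac1{\ell'}\sum_{w\notin V}d_w(1-p_{j-1})^{d_w-1}\le1-G_V(p_{j-1})\le1-p_j ,
\]
by Lemma~\ref{lem:adm}(b). Thus $Y$ is a supermartingale. It starts at $1-p_k$, and it ends at $1$ if the trial is not special. So the trial is special with probability at least $p_k\ge y/(2a)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:trees}}
We claim that, for every vertex $x$,
\begin{equation}\label{eq:poor}
\PR\big(\sC(x)\text{ is poor and }\cL\text{ is admissible}\big)\le Cy^{-1/3}d_x/a .
\end{equation}
On this event Algorithm~\ref{algo2} makes exactly $2m$ steps, because it discovers only vertices of $\cL$. At most $1/\eps$ trials are interrupted by rule (ii), and at most one by rule (iii). Put $H=\lceil y^{1/3}\rceil$ and $M'=M+H^2+\lceil1/\eps\rceil+1$. By \eqref{eq:notpoor}, one of the following events must occur:
\begin{itemize}
\item[$\mathcal E_1$:] the exploration makes $2m$ steps, and fewer than $M'$ trials are special;
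\item[$\mathcal E_2$:] the exploration has more than $H^2$ collisions.
\end{itemize}

\emph{The event $\mathcal E_1$.} By \eqref{eq:steps}, step $m$ is reached with probability at most $Cd_x/a$. Condition on the first $m$ steps. Let $\sigma$ be the number of trials up to and including the $M'$-th special one, or the number of all trials if there is no such trial. Whether $s\le\sigma$ is decided before trial $s$ begins. So Lemma~\ref{lem:trial} gives $M'\ge(y/2a)\E\sigma$, and shows that the first $\sigma$ trials take at most $Cr\E\sigma\le CM'b/y$ steps on average. On $\mathcal E_1$ they take $m$ steps. Markov's inequality now yields
\[
\PR(\mathcal E_1)\le\frac{Cd_x}a\cdot\frac{M'}y\le Cy^{-1/3}\frac{d_x}a .
\]

\emph{The event $\mathcal E_2$.} Let $t_*$ be the total number of steps, so that $\E t_*\le Cd_xr$ by \eqref{eq:steps}. Let $S_t$ be the number of active half-edges after $t$ steps. Then $S_0=d_x$, and each increment has conditional mean at most $\E\bar\xi-1\le C/r$. By optional stopping,
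\[
\PR\Big(\max_{t\le t_*}S_t>Ha\Big)\le\frac{d_x+C\E t_*/r}{Ha}\le\frac{Cd_x}{Ha}.
\]
A step made with at most $Ha$ active half-edges is a collision with conditional probability at most $2Ha/\ell$. The expected number of collisions at such steps is at most $2Ha\,\E t_*/\ell\le CHd_x/a$. Hence $\PR(\mathcal E_2)\le Cd_x/(Ha)$, and \eqref{eq:poor} follows.

A poor component has total degree greater than $2\gamma b$. Multiply \eqref{eq:poor} by $d_x$, sum over $x$, and use Lemma~\ref{lem:adm}(a). This gives
\[
\PR(\text{some component is poor})\le Cy^{-1/2}+\frac{Cy^{-1/3}}{ab}\sum_xd_x^2\le Cy^{-1/3},
\]
which proves the proposition. \qed

\section{Percolated degrees: Proof of Theorem~\ref{thm:perc}}\label{sec:perc}
Let $\bd^p$ be the degree sequence after percolation on $\CM$, and mark its associated quantities with a superscript $p$. Given $\bd^p$, the percolated graph has the law of $\mathrm{CM}_n(\bd^p)$ \cite[Lemma~3.2]{F07}. Let $D^p$ have the $\mathrm{Bin}(D,1/\nu)$ law given $D$. Under Assumption~\ref{ass:2} and \eqref{eq:perc}, the following limits hold in probability:
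\begin{equation}\label{eq:percdeg}
\frac{d_j^p}{n^\alpha}\to\frac{\theta_j}\nu\ \ (j\ge1),\qquad \frac{\ell_n^p}n\to\E D^p,\qquad \frac{n_1^p}n\to\PR(D^p=1),\qquad n^\eta(\nu_n^p-1)\to\nu\lambda .
\end{equation}
These are proved in the first part of \cite[Section~5]{BDHS22}, which does not use the additional hypothesis of that paper.

It remains to compare \eqref{eq:G} for $\bd$ and for $\bd^p$. Put $F(q)=\sum_jd_j^2\min\{1,qd_j\}$, so that
\begin{equation}\label{eq:JF}
J_n(y)=a_n^2\int_{y/a_n}^1\frac{\dst q}{qF(q)} .
\end{equation}

\begin{lemma}\label{lem:F}
We have $F^p\le F$, and $\sup_{0<q\le1}F(q)/F^p(q)=O_{\PR}(1)$.
\end{lemma}

\begin{proof}
The first claim holds because $d_j^p\le d_j$. Vertex $j$ meets at least $d_j/2$ edges, so Chernoff's bound gives $\PR(d_j^p<pd_j/4)\le e^{-pd_j/16}$. Let $I_s=\{j:2^s\le d_j<2^{s+1}\}$. By Markov's inequality, the probability that more than half of the vertices of $I_s$ have $d_j^p<pd_j/4$ is at most $2e^{-p2^s/16}$.

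Given $\eps>0$, we can therefore choose $s_0$ such that, with probability at least $1-\eps$, this happens for no $s\ge s_0$. On that event the vertices of degree at least $2^{s_0}$ contribute at most $2(8/p)^3F^p(q)$ to $F(q)$, for every $q$. The other vertices contribute at most $4^{s_0}q\ell_n$. Finally, $F^p(q)\ge q\ell_n^p\ge cq\ell_n$ for all $q\le1$ whp, by \eqref{eq:percdeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Let $\eps>0$. By \eqref{eq:percdeg}, Lemma~\ref{lem:F} and $d_j^p\le d_j$, there are sets $\mathcal D_n$ of degree sequences with $\liminf_n\PR(\bd^p\in\mathcal D_n)\ge1-\eps$ and the following properties. Uniformly over $\bd^p\in\mathcal D_n$, Assumption~\ref{ass:1} holds, $a_n^p\asymp a_n$, $r_n^p\asymp n^\eta$, and $F^p\asymp F$. The estimates of Sections~\ref{sec:proof}--\ref{sec:trees} then hold uniformly over $\mathcal D_n$. By \eqref{eq:JF},
\[
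cJ_n(Cy)\le J_n^p(y)\le CJ_n(y)\qquad\text{on }\mathcal D_n .
\]

If $\bd$ satisfies \eqref{eq:G}, then so does $\bd^p$, uniformly over $\mathcal D_n$. Since $\eps$ is arbitrary, Theorem~\ref{thm:glm} gives the global lower mass-bound. It is preserved when $\CM$ is conditioned to be simple.

If $\bd$ does not satisfy \eqref{eq:G}, then \eqref{eq:sep} holds along a subsequence, uniformly over $\mathcal D_n$. So there is $\delta>0$ such that, along this subsequence and for every $M$, the cluster $\Ci^p$ has $M$ vertices at mutual distances at least $\delta n^\eta$ with probability at least $1-\eps-o(1)$. Choosing $\eps<\liminf_n\PR(\CM\text{ is simple})$ rules out tightness in both models.
\end{proof}

\appendix
\section{Estimates for the generating function}\label{app:A}
\begin{proof}[Proof of Lemma~\ref{lem:tech}]
(a) By concavity, $G(q)\ge qG(1)=q(1-n_1/\ell)\ge cq$. Next, $\psi(q)=\E[(1-q)^\xi-1+q\xi]$. For an integer $k\ge0$,
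\[
(1-q)^k-1+kq=q\sum_{j=0}^{k-1}\big(1-(1-q)^j\big),\qquad\text{and}\qquad 1-(1-q)^j\asymp\min\{1,jq\}.
\]
So the left side vanishes for $k\le1$, and is of order $kq\min\{1,kq\}$ for $k\ge2$. Therefore
\begin{equation}\label{eq:psi}
\psi(q)\asymp\frac q\ell\sum_{j:\,d_j\ge3}d_j^2\min\{1,qd_j\}.
\end{equation}
Since $\sum_{d_j\ge3}d_j(d_j-2)=n_1+(\nu-1)\ell\ge c\ell$, the sum in \eqref{eq:psi} is at least $cq\ell$. In particular $\psi(q)\ge cq^2$. Vertices of degree at most two would add at most $4q\ell$ to the sum. We may thus sum over all $j$, which gives $\psi(q)\asymp qa^2\phi(aq)/\ell=q\phi(aq)/r$.

(b) We have $q-G(q)=\psi(q)-(\nu-1)q$. By (a) and Assumption~\ref{ass:1}(ii,iii), we can choose $y_0$ such that $|\nu-1|q\le\psi(q)/2$ whenever $aq\ge y_0$. This gives the first claim. For $k<T(y_0)$ it follows that
\[
\frac1{q_{k+1}}-\frac1{q_k}\ge\frac{q_k-q_{k+1}}{q_k^2}\ge c .
\]
Hence $ck\le1/q_k<a/y_0$ for these $k$, and $T(y_0)\le Ca$.

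(c) Let $k<T(y_0)$. By (a) and (b), the interval $[aq_{k+1},aq_k]$ has length of order $aq_k\phi(aq_k)/r$. On it $u\phi(u)\asymp aq_k\phi(aq_k)$, because $q_{k+1}\ge cq_k$. So
\[
\int_{aq_{k+1}}^{aq_k}\frac{\dst u}{u\phi(u)}\asymp\frac1r .
\]
The intervals with $\max\{T(y')-1,0\}\le k\le T(y)-1$ cover $[y,y']$. Those with $T(y')\le k\le T(y)-2$ are contained in $[y,y']$. Summing over $k$ gives both bounds.
\end{proof}

\section{Degree sequences violating the criterion}\label{app:B}
\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $K_n\to\infty$ so slowly that $K_n=o(n)$, $n^\alpha\theta_{K_n}\ge3$ and $\beta_n:=\sum_{j\le K_n}\theta_j^2=o(\log n)$. Put $d_j=\lceil n^\alpha\theta_j\rceil$ for $j\le K_n$. These vertices contribute $O(n^{2\alpha}\beta_n)=o(n)$ to $\sum_jd_j^2$.

For the critical example, give the other vertices degree $1$ or $3$. Changing a $1$ into a $3$ raises $\sum_jd_j(d_j-2)$ by $4$. So we can arrange that this sum equals $\frac32\lambda n^{1-\eta}+O(1)$. The proportion of vertices of degree $3$ then tends to $1/4$, and $\ell_n/n\to3/2$. Since the sum equals $(\nu_n-1)\ell_n$, condition \eqref{eq:window} holds. For the supercritical example, give all the other vertices degree $3$, so that $\nu_n\to2$. In both cases, change one degree to $2$ if this is needed to make $\ell_n$ even. Assumption~\ref{ass:2} holds because $3\alpha>1$.

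In both examples $a_n\asymp n^\alpha$ and $\phi_n(u)\le C\beta_n+Cun^{1-3\alpha}$. Since $n^{3\alpha-1}\le a_n$ for large $n$,
\[
J_n(1)\ge\int_1^{n^{3\alpha-1}}\frac{\dst u}{C\beta_nu}\ge\frac{c\log n}{\beta_n}\to\infty .
\]
In the critical example, Lemma~\ref{lem:tech}(c) and \eqref{eq:Jeasy} give $T_n(y)/r_n\to\infty$ for every fixed $y\ge y_0$. Hence $a_nq_n(\lfloor\delta n^\eta\rfloor)\to\infty$ for every $\delta>0$. The remaining claims follow from Theorems~\ref{thm:main}(b) and~\ref{thm:diam}.
\end{proof}

\end{document}
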